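\documentclass[conference,onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\CN}{\mathsf{C}_{\mathrm{NC}}}

\begin{document}

\title{Key Relay Beats Secure Network Coding\\ for a Single Pair of Users}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two users of an undirected network want a key that is hidden from an eavesdropper who taps an unknown set of edges. They may relay pre-shared edge keys with the help of free public discussion, or they may run a secure network code over the edges. Kato, Fujiwara and Tsurumaru conjectured that the two methods are equally powerful, and this was recently proved for keys of one symbol.

We disprove the conjecture, even in the sense of capacity. On an explicit network, one round of linear discussion yields a perfect $16$-bit key, while every network code has rate below $16-10^{-5}$, whatever its block length and use of interaction, randomness and nonlinearity. In the one-shot setting, the conjecture already fails for keys of two symbols. We also show that network coding is always within a logarithmic factor of linear key relay. Finally, we prove that public discussion can increase capacity with no tapped edges at all, once several groups each want their own key.
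\end{abstract}

\section{Introduction}

This paper asks whether free public discussion increases the secrecy capacity of an undirected network. In a \emph{key relay protocol}, the two ends of each edge share a random symbol, and all nodes may speak in public without limit. This is the usual model of a quantum key distribution network with trusted relays. In a \emph{secure network code}, each edge instead carries one symbol, and there is no public channel. In both cases the eavesdropper also observes a set of edges, chosen from a known family.

Key agreement by public discussion goes back to Maurer \cite{Maurer} and to Ahlswede and Csisz\'ar \cite{AC}. The multiterminal theory is due to Csisz\'ar and Narayan \cite{CN}, and perfect keys from independent edge symbols were studied by Nitinawarat and Narayan \cite{NN}. For one key and no tapped edges, Chan \cite{Chan} proved that the key capacity equals the multicast capacity of the undirected network. In that setting, public discussion adds nothing.

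Secure network coding was introduced by Cai and Yeung \cite{CY}. Restricted wiretap families and randomness at intermediate nodes are treated in \cite{CHK}. One-time pads turn any secure network code into a key relay protocol. Kato, Fujiwara and Tsurumaru \cite{KFT} showed that the reverse conversion can fail when several pairs want independent keys and each edge is used once. They conjectured that the gap disappears for a single sender and receiver \cite[Sec.~VI]{KFT}.

The closest work to ours is that of Ando \emph{et al.}\ \cite{Ando}. They proved the conjecture for a key of one symbol, by an argument related to the $st$-flow protocol of Mizuki, Nakayama and Sone \cite{MNS}. They also showed that causality can be an obstacle when three or more terminals want a common key. Their examples exclude acyclic codes on three terminals and linear codes on four. These results are all one-shot, and they leave the case of two terminals and a longer key open.

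\subsection*{Our Contributions}

We show that the conjecture is false, and that block coding does not rescue it. There is a two-terminal network on which one-shot linear key relay exceeds the capacity of all network codes. A second, much smaller example shows that the one-symbol theorem of \cite{Ando} does not extend to two symbols. In the other direction, linear key relay can gain at most a logarithmic factor. Lastly, we show that Chan's theorem does not extend to several keys.

The converses share one idea. A linear relay protocol is a system of local linear constraints, and public discussion lets the nodes solve it all at once. A network code must enforce each constraint by sending a symbol that the past already determines. We count these redundant symbols and build networks with too little room for them. The count refines the input--output inequality for undirected networks \cite{AHJKL}. Using demands and wiretap sets to force the entropies of a code is in the spirit of Chan and Grant \cite{CG}.

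Section~\ref{sec:model} gives the model and the counting lemmas. Section~\ref{sec:single} proves the results for a single key, Section~\ref{sec:multi} treats several keys, and Section~\ref{sec:conc} concludes.

\section{System Model and Preliminaries}\label{sec:model}

Throughout, $G=(V,E)$ is a connected loopless multigraph and $\F$ is a finite field. Logarithms are to base $|\F|$, and $[n]=\{1,\dots,n\}$. For disjoint $S,T\subseteq V$, we write $E(S,T)$ for the edges between $S$ and $T$, and $E[S]$ for the edges inside $S$. We put $\delta(S)=E(S,V\setminus S)$ and $\delta(v)=\delta(\{v\})$.

Two vertices $s,t$ are \emph{terminals}, and the others are \emph{relays}. An \emph{$s$--$t$ cut} is a set $\delta(S)$ with $s\in S$ and $t\notin S$. The eavesdropper chooses one set $A$ from a nonempty \emph{wiretap family} $\A\subseteq 2^E$. A single protocol must be secure against every choice.

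\subsection{Key Relay Protocols}

The two ends of each edge $e$ know $R_e\in\F^N$, where the $R_e$ are independent and uniform. The vertices hold a public discussion $P$, after which $s$ and $t$ compute the same uniform key $K\in\F^\ell$. We require $K$ to be independent of $(P,R_A)$ for every $A\in\A$. The rate is $\ell/N$. The protocol is \emph{one-shot} if $N=1$, and \emph{linear} if all announcements and decoders are linear over $\F$.

Our protocols are vector versions of the one in \cite{MNS}. Orient the edges arbitrarily, and give each edge a \emph{label} $\lambda(e)\in\F^\ell$. For $y\in\F^E$, let
\[
\partial_v y=\sum_{e\text{ leaving }v}y_e\lambda(e)-\sum_{e\text{ entering }v}y_e\lambda(e).
\]
Call $y$ a \emph{flow} if $\partial_v y=0$ at every relay. Its \emph{value} is $\partial_s y$. A set $A\subseteq E$ is \emph{safe} if the flows that vanish on $A$ take every value in $\F^\ell$.

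\begin{lemma}\label{lem:relay}
There is a one-shot linear key relay protocol, with one round of discussion, whose key $K\in\F^\ell$ is secure against every safe set.
\end{lemma}
\begin{proof}
Each relay $v$ announces $\partial_vR$, and the key is $K=\partial_sR$. Since $\sum_{v\in V}\partial_vR=0$, the terminal $t$ can compute $K$. Adding to $R$ a flow that vanishes on $A$ leaves $(P,R_A)$ unchanged and shifts $K$ by the value of the flow. If $A$ is safe, then $K$ is therefore uniform given $(P,R_A)$.
\end{proof}

\subsection{Network Codes}

In a \emph{network code of length $N$}, the vertices hold independent private random variables $X_v$. Communication proceeds in steps, on a schedule fixed in advance. In each step, one vertex sends one element of $\F$ along one of its edges. This symbol may be any function of the sender's private variable and of the symbols exchanged earlier on the sender's edges. Each edge is used at most $N$ times, counting both directions together. By padding with zeros, we assume that it is used exactly $N$ times.

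Let $Y_B$ be the list of all symbols sent on the edges of $B\subseteq E$. \emph{From now on, every $H$ and $I$ is divided by $N$.} Thus $H(Y_B)\le|B|$.

At the end, $s$ computes a key $K$ from $(X_s,Y_{\delta(s)})$. Put
\[
\eta=H(K\mid X_t,Y_{\delta(t)}),\qquad \varphi(A)=H(K\mid Y_A)-\eta .
\]
Note that $\varphi$ is nonincreasing in $A$. The \emph{rate} of the code is $\min_{A\in\A}\varphi(A)$, and $\CN$ is the supremum of the rates of all codes of all lengths.

This definition is generous to network coding. It covers sending a given message in either direction, as well as agreeing on a key. By Fano's inequality, $\CN$ bounds every rate achievable with vanishing error and vanishing leakage per symbol. The case $N=1$ contains all the network coding models of \cite{Ando}.

\subsection{Redundant Symbols}

We use the standard rectangle property of protocols \cite{Maurer,AC}. For any $S\subseteq V$ and at any time, $X_S$ and $X_{V\setminus S}$ are conditionally independent given the symbols exchanged so far on $\delta(S)$. The reason is that the inputs producing a given transcript on $\delta(S)$ form a product set.

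Let $h_\tau(B)$ be the unnormalized entropy of the symbol sent in step $\tau$, given the earlier symbols on $B$. The chain rule gives $H(Y_B)=\frac1N\sum_{\tau\text{ on }B}h_\tau(B)$, and the rectangle property gives
\begin{equation}\label{eq:rect}
h_\tau(B)=h_\tau(\delta(S))\quad\text{if the sender is in $S$ and }\delta(S)\subseteq B\subseteq E\setminus E[S].
\end{equation}
In particular, $h_\tau(B)=h_\tau(E)$ whenever $B$ contains all edges at the sender.

The \emph{redundancy} of step $\tau$ is $(1-h_\tau(E))/N$, which lies in $[0,1/N]$. Let $c(U\to U')$ be the total redundancy of the steps with sender in $U$ and receiver in $U'$. We write
\[
\kappa(U)=c(U\to V),\qquad w(v)=\deg(v)-\kappa(v).
\]
Thus $\kappa$ is additive over vertices, and $\kappa(V)=|E|-H(Y_E)$.

\begin{lemma}\label{lem:count}
(a) For every vertex $v$,
\[
w(v)-H(Y_{\delta(v)})=\frac1N\sum_{\tau\text{ received by }v}\bigl(1-h_\tau(\delta(v))\bigr)\ge0 .
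\]
(b) Let $A,B\subseteq E$ be disjoint. Let $c$ be the total redundancy of the steps on $B$ whose sender $v$ satisfies $\delta(v)\subseteq A\cup B$. Then $H(Y_B\mid Y_A)\le|B|-c$.
\end{lemma}
\begin{proof}
For (a), expand $H(Y_{\delta(v)})$ by the chain rule, and apply \eqref{eq:rect} to the steps sent by $v$. For (b), the chain rule gives $H(Y_B\mid Y_A)\le\frac1N\sum_{\tau\text{ on }B}h_\tau(A\cup B)$. Each term is at most $1$, and the terms counted in $c$ equal $h_\tau(E)$.
\end{proof}

In the next two lemmas, $V$ is partitioned into sets $S,U,T$, and
\[
W=E(S,T),\qquad L=E(S,U),\qquad M=E(U,T),\qquad E_U=L\cup M\cup E[U].
\]
The first says that $U$ cannot correlate the two sides without sending redundant symbols.

\begin{lemma}\label{lem:bridge}
We have $\kappa(U)\ge|E[U]|+H(Y_L|Y_W)+H(Y_M|Y_W)-H(Y_{E_U}|Y_W)$. In particular, $\kappa(v)\ge I(Y_L;Y_M\mid Y_W)$ when $U=\{v\}$.
\end{lemma}
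\begin{proof}
The three entropy terms add up to
\[
\Phi=H(Y_{L\cup W})+H(Y_{M\cup W})-H(Y_W)-H(Y_{E_U\cup W}).
\]
Expand $N\Phi$ over the steps. Steps inside $S$ or inside $T$ do not appear.

For a step sent from $S$, we have $h_\tau(L\cup W)=h_\tau(E_U\cup W)$ by \eqref{eq:rect}. Such a step therefore contributes $0$ if it is on $L$, and $h_\tau(M\cup W)-h_\tau(W)\le0$ if it is on $W$. Steps sent from $T$ are symmetric.

For a step sent from $U$, we have $h_\tau(E_U\cup W)=h_\tau(E)$. It contributes at most $1-h_\tau(E)$ if it is on $L\cup M$, and exactly $(1-h_\tau(E))-1$ if it is on $E[U]$. Summing gives $\Phi\le\kappa(U)-|E[U]|$.
\end{proof}

\begin{lemma}\label{lem:secret}
(a) For every $s$--$t$ cut $C$ and every $A\subseteq E$, we have $H(Y_{C\setminus A}\mid Y_A)\ge\varphi(A)$.

(b) If one terminal is in $S$ and the other is in $T$, then $I(Y_L;Y_M\mid Y_W)\ge\varphi(W)$.
\end{lemma}
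\begin{proof}
By the rectangle property, $K$ is independent of $(X_t,Y_{\delta(t)})$ given $Y_C$. Hence $H(K|Y_C)\le\eta$, and $I(K;Y_C\mid Y_A)\ge\varphi(A)$. This proves (a).

For (b), we may assume $s\in S$. Then $K$ is independent of $Y_M$ given $Y_{L\cup W}$, so $I(Y_L;Y_M|Y_W)\ge I(K;Y_M|Y_W)$. The latter is at least $\varphi(W)$, because $M\cup W$ is an $s$--$t$ cut.
\end{proof}

\section{Relaying a Single Secret Key}\label{sec:single}

Our main result disproves the conjecture of \cite{KFT} at every block length and in the limit.

\begin{theorem}\label{thm:main}
There is a two-terminal network over $\F_2$, with $146$ vertices and $1104$ edges, and a wiretap family for which one-shot linear key relay yields a key of $16$ bits, while
\[
\CN\le16-\frac1{88775}.
\]
\end{theorem}

If block coding is not allowed, the conjecture fails at the first key length not covered by \cite{Ando}.

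\begin{theorem}\label{thm:small}
Let $|\F|\ge3$. There is a two-terminal network with $8$ vertices and $24$ edges, and a wiretap family, for which one-shot linear key relay yields a key of two symbols, while every network code of length $1$ has rate less than $2$.
\end{theorem}

The advantage of linear key relay is nevertheless limited.

\begin{theorem}\label{thm:log}
If a linear key relay protocol has rate $r$, then $\CN=\Omega(r/\log_2|V|)$ for the same network and wiretap family.
\end{theorem}

\subsection{Proof of Theorem \ref{thm:main}}

Let $n=16$. Let $b_1,\dots,b_n$ be the standard basis of $\F_2^n$, and let $\mathbf 1$ be their sum. Besides $s$ and $t$, the network has $n$ \emph{centers} $o_1,\dots,o_n$ and four \emph{families} $f=1,2,3,4$. Family $f$ consists of $n$ \emph{ports} $u^f_j$ and $n$ \emph{hubs} $a^f_i$. The terminal of families $1,2$ is $s$, and that of families $3,4$ is $t$. The edges are as follows.
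\begin{center}
\begin{tabular}{lll}
edge & ends & label\\\hline
$z^f_j$ & the terminal of family $f$, and $u^f_j$ & $\mathbf 1+b_j$\\
$e^f_{ij}$ \ ($i\ne j$) & $a^f_i$ and $u^f_j$ & $b_i$\\
$m^f_i$ & $a^f_i$ and $o_i$ & $b_i$\\
$d_i$ & $s$ and $t$ & $b_i$
\end{tabular}
\end{center}
There are $9n+2=146$ vertices and $4n^2+5n=1104$ edges. Every port and every hub has degree $n$. Let $D=\{d_1,\dots,d_n\}$, and let $\A$ be the family of all safe sets. Lemma~\ref{lem:relay} gives the $16$-bit key.

We next describe the flows, writing $z^f,m^f,d\in\F_2^n$ for their entries on the corresponding edges. At a port, conservation says that all incident edges carry the same bit. At the hubs it says that $m^f=Qz^f$, where $Q$ has zeros on the diagonal and ones elsewhere. Since $n$ is even, $Q^2$ is the identity. At the centers it says that $m^1+m^2+m^3+m^4=0$. So a flow is specified by any $d$ and any $m^1,\dots,m^4$ with zero sum, and its value is $d+m^1+m^2$.

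Fix a network code of rate $n-\varepsilon$. The set $E\setminus D$ is safe, so $\varepsilon\ge0$ by Lemma~\ref{lem:secret}(a). The direct edges turn flows into lower bounds on $\varphi$.

\begin{lemma}\label{lem:flow}
If $D\subseteq A$ and the values of the flows vanishing on $A$ span a space of dimension at least $k$, then $\varphi(A)\ge k-\varepsilon$.
\end{lemma}
\begin{proof}
Choose a set $D'$ of $n-k$ direct edges whose labels, together with these values, span $\F_2^n$. Then $A\setminus D'$ is safe, so $\varphi(A)\ge\varphi(A\setminus D')-|D'|\ge k-\varepsilon$.
\end{proof}

The network and Lemmas~\ref{lem:count}--\ref{lem:flow} are symmetric in the four families. We prove the next three lemmas for family $1$, and omit the superscript $1$.

\begin{lemma}\label{lem:hub}
Every center $o$ has $\kappa(o)\ge1-\varepsilon$. Every hub $a$ has
\[
1-\varepsilon\le\kappa(a)\le1+(n-1)\varepsilon,
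\]
and $H(Y_e\mid Y_{\delta(a)\setminus\{e\}})\le n\varepsilon$ for each $e\in\delta(a)$.
\end{lemma}
\begin{proof}
Fix $i\ne j$. Consider the flow $y$ given by
\[
m^1=\mathbf 1+b_j,\qquad m^2=\mathbf 1+b_j+b_i,\qquad m^3=b_i,\qquad m^4=d=0 .
\]
It has $z^1=b_j$ and value $b_i$. Let $T$ consist of $t$ and families $3$ and $4$.

First take the partition with middle part $\{o_i\}$, with $T$ on one side and all other vertices on the other. The edges between the sides are
\[
W_0=D\cup\{m^3_l,m^4_l:l\ne i\},
\]
and $y$ vanishes on them. Lemmas~\ref{lem:bridge}, \ref{lem:secret}(b) and \ref{lem:flow} give $\kappa(o_i)\ge1-\varepsilon$.

Next take the middle part $\{a_i\}$, with $T\cup\{o_i\}$ on one side. The edges between the sides are now $W=W_0\cup\{m^2_i\}$. The flow $y$ vanishes on
\[
A=W\cup\{e_{il}:l\ne i,j\},
\]
so $\varphi(W)\ge\varphi(A)\ge1-\varepsilon$. As before, $\kappa(a_i)\ge1-\varepsilon$.

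The two sides define the $s$--$t$ cuts $A\cup\{e_{ij}\}$ and $W\cup\{m_i\}$. By Lemma~\ref{lem:secret}(a), each of $Y_{e_{ij}}$ and $Y_{m_i}$ has entropy at least $1-\varepsilon$ given $(Y_{e_{il}})_{l\ne i,j}$. This holds for every $j\ne i$. By the chain rule, any $n-1$ of the $n$ edges at $a_i$ have joint entropy at least $(n-1)(1-\varepsilon)$. Hence, by Lemma~\ref{lem:count}(a),
\[
(n-1)(1-\varepsilon)\le H(Y_{\delta(a_i)})\le n-\kappa(a_i)\le n-1+\varepsilon .
\]
The outer bounds differ by $n\varepsilon$, and the remaining claims follow.
\end{proof}

The next lemma says that all the edges at a port carry essentially one bit between them. In particular, the code has no room to circulate noise.

\begin{lemma}\label{lem:port}
Every port $u$ has $w(u)\le1+739\varepsilon$.
\end{lemma}
\begin{proof}
Let $U$ be family $1$, let $S=\{s\}$, and let $T$ be the rest. Then
\[
L=\{z_j\}_j,\qquad M=\{m_i\}_i,\qquad W=D\cup\{z^2_j\}_j .
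\]
The flows with $m^1=m^3$ and $m^2=m^4=d=0$ vanish on $W$ and take all values. So $I(Y_L;Y_M|Y_W)\ge n-\varepsilon$. Since $|L|=|M|=n$, this gives
\begin{equation}\label{eq:LM}
H(Y_L|Y_W)\ge n-\varepsilon,\qquad H(Y_M|Y_W)\ge n-\varepsilon,\qquad H(Y_M|Y_L,Y_W)\le\varepsilon .
\end{equation}

Let $B_j=\delta(u_j)$ and $B=\bigcup_jB_j$, so that $E_U=B\cup M$. Lemma~\ref{lem:hub} gives $H(Y_M|Y_B)\le n^2\varepsilon$. By Lemma~\ref{lem:bridge} and \eqref{eq:LM},
\[
\kappa(U)\ge n(n-1)+2(n-\varepsilon)-H(Y_B|Y_W)-n^2\varepsilon .
\]
The hubs contribute at most $n+n(n-1)\varepsilon$ to $\kappa(U)$. Therefore
\begin{equation}\label{eq:sumw}
\sum_{l}w(u_l)=n^2-\sum_l\kappa(u_l)\le H(Y_B|Y_W)+(2n^2-n+2)\varepsilon .
\end{equation}

Fix $j$. By Lemma~\ref{lem:count}(a),
\[
H(Y_B|Y_W)\le\sum_{l\ne j}w(u_l)+H(Y_{B_j}\mid Y_{B\setminus B_j},Y_W).
\]
To bound the last term, reveal $Y_{z_j}$, then $Y_M$, and then the $Y_{e_{ij}}$. The first costs at most $1$. All of $Y_L$ is then known, so the second costs at most $\varepsilon$ by \eqref{eq:LM}. Each of the $n-1$ edges $e_{ij}$ then costs at most $n\varepsilon$, by Lemma~\ref{lem:hub}. Substituting in \eqref{eq:sumw} gives
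\[
w(u_j)\le1+(3n^2-2n+3)\varepsilon=1+739\varepsilon .\qedhere
\]
\end{proof}

For $I\subseteq[n]$, write $a_I$ and $u_I$ for the sets of hubs and ports with indices in $I$. The following bound is the heart of the proof. It holds because every block of $Q$ that avoids the diagonal has rank one.

\begin{lemma}\label{lem:key}
In each family, $c(a_{[n]}\to u_{[n]})\le\frac{15}{4}(1+5913\varepsilon)$.
\end{lemma}
\begin{proof}
Let $|I|=8$ and $J=[n]\setminus I$. With $W$ and $B_j$ as in the previous proof, put
\[
A=W\cup\{m_i:i\in I\}\cup\bigcup_{i\in I}B_i,\qquad B'=\bigcup_{j\in J}B_j .
\]
If $x\in\F_2^n$ has even weight and is supported on $J$, then $Qx=x$. So the flow with $m^1=m^3=x$ and $m^2=m^4=d=0$ vanishes on $A$, and it has value $x$. These values form a space of dimension $7$. Since $\delta(s)\subseteq A\cup B'$, Lemmas~\ref{lem:secret}(a) and \ref{lem:flow} give
\[
H(Y_{B'}|Y_A)\ge7-\varepsilon .
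\]

All edges at the ports $u_J$ and at the hubs $a_I$ lie in $A\cup B'$. Thus Lemma~\ref{lem:count}(b) gives
\[
H(Y_{B'}|Y_A)\le\sum_{j\in J}w(u_j)-c(a_I\to u_J).
\]
With Lemma~\ref{lem:port}, we obtain
\[
c(a_I\to u_J)\le8(1+739\varepsilon)-7+\varepsilon=1+5913\varepsilon .
\]

Now choose $I$ uniformly at random. For $i\ne j$, the probability that $i\in I$ and $j\in J$ is $\frac{8\cdot8}{16\cdot15}=\frac4{15}$. There is no edge between $a_i$ and $u_i$. Taking expectations completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
There are $80$ hubs and centers. By Lemma~\ref{lem:hub}, the steps they send have total redundancy at least $80(1-\varepsilon)$. Each such step is either on one of the $64$ edges $m^f_i$, or goes from a hub to a port. Steps of the first kind have total redundancy at most $64$. Lemma~\ref{lem:key} bounds the second kind in each of the four families. Hence
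\[
80(1-\varepsilon)\le64+15(1+5913\varepsilon),
\]
which is $\varepsilon\ge1/88775$.
\end{proof}

\begin{remark}
The network code was allowed to use $s$, $t$ or any relay as the origin of the key. The gap is therefore not caused by the need to deliver a prescribed message, or by the choice of sender.
\end{remark}

\subsection{Proof of Theorem \ref{thm:small}}

Take six relays $v_i$, indexed by $i\in\mathbb Z_6$. Join $v_i$ to both $s$ and $t$. Label these two edges $(1,0)$ if $i$ is even and $(0,1)$ if $i$ is odd. Join $v_i$ to $v_{i+1}$ by two parallel \emph{ring edges}, labeled $(1,1)$ and $(1,\theta)$, where $\theta\notin\{0,1\}$. Any two of the four labels are linearly independent. Let $\A$ be the family of all safe sets. Lemma~\ref{lem:relay} gives a key of two symbols.

Suppose that a code of length $1$ has rate at least $2$. Fix $v=v_i$. Choose a ring edge $f$ from $v_{i-1}$ to $v$, and a ring edge $e$ from $v$ to $v_{i+1}$. Let $A$ contain all edges except the following:
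\begin{itemize}
\item $sv_{i-2}$, $sv_{i-1}$, and the two ring edges between $v_{i-2}$ and $v_{i-1}$;
\item $f$, $sv$, $e$ and $vt$;
\item $v_{i+1}t$, $v_{i+2}t$, and the two ring edges between $v_{i+1}$ and $v_{i+2}$.
\end{itemize}
The first group can deliver any vector from $s$ to $v_{i-1}$, and the third can deliver any vector from $v_{i+1}$ to $t$. The labels of $f,sv$ form a basis, as do those of $e,vt$. So $A$ is safe.

Take $U=\{v\}$, $T=\{t,v_{i+1},v_{i+2}\}$, and $S$ equal to the rest. Then $E(S,T)\subseteq A$, and Lemmas~\ref{lem:bridge} and \ref{lem:secret}(b) give
\begin{equation}\label{eq:two}
\kappa(v)\ge2 .
\end{equation}

Moreover, $\delta(S)\setminus A=\{f,sv\}$ and $\delta(T)\setminus A=\{e,vt\}$. By Lemma~\ref{lem:secret}(a), each of $Y_f$ and $Y_e$ is uniform given the two ring edges at $v$ that lie in $A$. As $f$ and $e$ vary, this shows that any three ring edges at $v$ have joint entropy $3$.

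The complement of $\{sv,\,vt,\,sv_{i+1},\,v_{i+1}t\}$ is also safe. Applying Lemma~\ref{lem:secret}(a) to the cut $\delta(s)$ shows that $Y_{sv}$ is uniform given all four ring edges at $v$.

These facts hold for every relay. Now let $\tau$ be the last step on a ring edge, let $v$ be its receiver, and put $g=h_\tau(\delta(v))$. The other three ring edges at $v$ were used before $\tau$, so the symbol of step $\tau$ has entropy at least $g$ given those three. Hence $H(Y_{\delta(v)})\ge3+g+1$. On the other hand, Lemma~\ref{lem:count}(a) gives
\[
H(Y_{\delta(v)})\le6-\kappa(v)-(1-g).
\]
So $\kappa(v)\le1$, which contradicts \eqref{eq:two}. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:log}}

We use two known results.

The first is the normal form of Ando \emph{et al.}\ \cite{Ando}, applied with each edge replaced by $N$ parallel edges. A linear protocol with key in $\F^\ell$ can be replaced by one with the same key length and security, of the following form. Each vertex $v$ makes one announcement $P_v\in\F^\ell$, linear in $R_{\delta(v)}$. The key $K$ is linear in $R_{\delta(s)}$, and $K-\sum_vP_v$ is linear in $R_{\delta(t)}$.

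The second is R\"acke's theorem \cite{Racke}. It provides a distribution on trees with leaf set $V$, in which internal nodes are mapped to vertices of $G$ and tree edges to paths between the images of their ends. Suppose that a tree edge separating the leaves $U$ from the others loads its path by $|\delta(U)|$. Then every edge of $G$ has expected load $O(\log_2|V|)$.

Let $s$ hold a uniform message $Z\in\F^\ell$. One end of each edge $e$ generates $R_e$ and sends it across. Put $q_s=Z-K+P_s$, and $q_v=P_v$ for each relay $v$. Since $K$ is a one-time pad, $Z$ is independent of $(q,R_A)$ for every $A\in\A$. The terminal $t$ can recover $Z$ from $\sum_{v\ne t}q_v$ and $R_{\delta(t)}$.

The difference $\sum_{v\ne t}q_v-Z$ depends only on $R_{\delta(t)}$. So for any edge not at $t$, its coefficients in the $q_v$ at its two ends cancel. It follows that for every $U\subseteq V\setminus\{t\}$,
\[
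\sum_{v\in U}q_v=\mathbb I[s\in U]\,Z+\Lambda_UR_{\delta(U)}
\]
for a fixed matrix $\Lambda_U$. If $s\in U$, then $\Lambda_U$ is onto $\F^\ell$, since otherwise $q$ would reveal a nonzero linear function of $Z$. In all cases the sum lies in the column space of $\Lambda_U$, so $N|\delta(U)|$ symbols describe it.

Given one of R\"acke's trees, pass these partial sums along it toward the leaf $t$. The eavesdropper sees only $R_A$ and functions of $q$. Time sharing over the trees delivers $\ell$ perfectly secret symbols for every $O(N\log_2|V|)$ uses of each edge. \hfill$\square$

\section{Relaying Multiple Secret Keys}\label{sec:multi}

So far, wiretap sets have been used to force the structure of the code. We now drop them, and force the same structure through demands.

Let $\Gamma_1,\dots,\Gamma_n\subseteq V$ be groups, each with at least two members. Group $\Gamma_j$ wants a key $K_j$, and the keys must be independent. A key relay protocol must hide $K=(K_1,\dots,K_n)$ from the public discussion. We ask no secrecy of a network code.

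Call a code \emph{$\varepsilon$-good} if some member of each $\Gamma_j$ computes $K_j\in\F^N$, and
\[
H(K)\ge n-\varepsilon,\qquad H(K_j\mid X_v,Y_{\delta(v)})\le\varepsilon\quad\text{for all }j\text{ and all }v\in\Gamma_j .
\]
If rate $1$ per group lies in the capacity region for network coding, then $\varepsilon$-good codes exist for every $\varepsilon>0$. For one group, Chan's theorem \cite{Chan} says that network coding attains the key relay capacity. For several groups it does not.

\begin{theorem}\label{thm:multi}
There is a network over $\F_2$ with $16$ groups in which one-shot linear key relay gives each group its own perfect one-bit key, while for some $\varepsilon>0$ no network code is $\varepsilon$-good.
\end{theorem}

\begin{proof}
Let $n=16$. Each edge will be assigned a linear form in $x\in\F_2^n$. Write $\sigma=x_1+\dots+x_n$. The network has the following vertices.
\begin{itemize}
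\item \emph{Ports} $u^f_j$, for $f=1,2$ and $j\in[n]$. All edges at $u^f_j$ have the form $x_j$.
\item \emph{Links} $p_0,p_1,\dots,p_n$. All edges at $p_0$ have the form $\sigma$. For $i\ge1$, all edges at $p_i$ have the form $\sigma+x_i$.
\item \emph{Hubs} $a^f_i$, joined to $p_i$ and to $u^f_j$ for $j\ne i$. One more hub $a_0$ is joined to $p_0$ and to every $u^1_j$.
\item \emph{Testers} $g_i$, for $i\in[n]$, joined to $p_0$ and $p_i$.
\item One \emph{decoder} for each link and each tester. It is joined to its link by one edge, or to its tester $g_i$ by two edges with the forms $\sigma$ and $\sigma+x_i$. It is also joined to ports $u^1_j$, chosen so that it has degree $n$ and its forms are a basis.
\end{itemize}
Let $r(v)$ be the dimension of the span of the forms at $v$. Let $\Gamma_j$ consist of the vertices whose span contains $x_j$.

The $3n+1$ ports and links have $r(v)=1$. Every edge has exactly one end among them, except for the $2n$ edges between testers and decoders. The difference $\deg(v)-r(v)$ is $1$ at the $2n+1$ hubs, $2$ at the $n$ testers, and $0$ at the decoders. Therefore
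\begin{equation}\label{eq:tight}
\sum_vr(v)=(3n+1)+(|E|+2n)-(2n+1)-2n=|E|+n .
\end{equation}

\emph{Key relay.} Call $y\in\F_2^E$ \emph{consistent} if, at each vertex, it satisfies all linear relations among the forms there. In a consistent $y$, the ports of the two families define vectors $x^1$ and $x^2$. The hubs and links force $Qx^1=Qx^2$, where $Q$ is the invertible matrix of Section~\ref{sec:single}. So $x^1=x^2$, and the consistent vectors are exactly the evaluations $y(x)$ of the forms.

Let each vertex announce the values of its relations on $R$. The announcements reveal exactly the coset of $R$ modulo the consistent vectors. Thus $R=R^0+y(x)$, where $R^0$ is a public coset representative, and $x$ is uniform and independent of the discussion. Every member of $\Gamma_j$ can compute $x_j$.

\emph{Network coding.} Fix an $\varepsilon$-good code. We write $\lesssim$, $\gtrsim$ and $\approx$ for relations that hold up to $O(\varepsilon)$, with constants depending only on the network.

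By the rectangle property, $H(K_j|Y_{\delta(v)})\le\varepsilon$ for all $v\in\Gamma_j$. So
\begin{equation}\label{eq:know}
I(K;Y_{\delta(v)})\gtrsim r(v)
\end{equation}
at ports, hubs and decoders. A decoder has only $n$ edges, so any $k$ of them carry information $\gtrsim k$ about $K$. This gives \eqref{eq:know} at links and testers too.

Expand $\sum_vI(K;Y_{\delta(v)})$ over the steps by the chain rule. Let $\nu_\tau$ be the unnormalized entropy of the symbol in step $\tau$, given $K$ and all earlier symbols. That step contributes at most $(1-\nu_\tau)/N$ at its receiver. By \eqref{eq:rect}, it contributes at most $(h_\tau(E)-\nu_\tau)/N$ at its sender. Hence
\[
\sum_vI(K;Y_{\delta(v)})\le|E|-H(Y_E|K)+I(K;Y_E).
\]
Together with \eqref{eq:tight} and \eqref{eq:know}, this gives $H(Y_E|K)\approx0$, and so $H(Y_E)\lesssim n$. Therefore
\[
\sum_vw(v)=|E|+H(Y_E)\lesssim\sum_vr(v).
\]
But $w(v)\ge H(Y_{\delta(v)})\gtrsim r(v)$ for each $v$. We conclude that
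\begin{equation}\label{eq:all}
w(v)\approx H(Y_{\delta(v)})\approx r(v)\qquad\text{for all }v .
\end{equation}

Two consequences will be used. First, the transcript at a port $u^f_j$ has entropy $\approx0$ given $K_j$. Second, by \eqref{eq:all} and Lemma~\ref{lem:count}(a), the total of $(1-h_\tau(\delta(v)))/N$ over all steps $\tau$, with $v$ the receiver of $\tau$, is $\approx0$. So $H(Y_e)\approx1$ for every edge $e$. In particular, the transcript $Z_i=Y_{\delta(p_i)}$ has entropy $\approx1$ and is determined, up to $O(\varepsilon)$, by any one edge at $p_i$.

The transcript at the tester $g_i$ has entropy $\approx2$, and it determines $Z_0$, $Z_i$ and $K_i$ up to $O(\varepsilon)$. Hence
\[
H(Z_i\mid Z_0,K_i)\lesssim2-H(Z_0,K_i)\approx I(Z_0;K_i).
\]
The keys are nearly independent, so $\sum_iI(Z_0;K_i)\lesssim H(Z_0)\approx1$. For every $I\subseteq[n]$, it follows that
\begin{equation}\label{eq:rank}
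H(Z_I\mid K_I)\le H(Z_0)+\sum_{i\in I}H(Z_i\mid Z_0,K_i)\lesssim2 .
\end{equation}

We now argue as in Lemma~\ref{lem:key}. Fix $f$, let $|I|=8$, and let $J=[n]\setminus I$. Let $A$ consist of the edges at the ports $u^f_I$ and the edges $a^f_ip_i$ with $i\in I$. Let $B$ consist of the edges at the ports $u^f_J$. By \eqref{eq:rank}, $H(Y_A|K_I)\lesssim2$. So
\[
H(Y_B|Y_A)\gtrsim H(K_J|Y_A)\ge H(K_J|K_I)-H(Y_A|K_I)\gtrsim6 .
\]
Lemma~\ref{lem:count}(b) and \eqref{eq:all} give $H(Y_B|Y_A)\lesssim8-c(a^f_I\to u^f_J)$. Thus $c(a^f_I\to u^f_J)\lesssim2$. Averaging over $I$ gives
\[
c(a^f_{[n]}\to u^f_{[n]})\lesssim\tfrac{15}2 .
\]

By \eqref{eq:all}, each of the $32$ hubs $a^f_i$ has $\kappa(a^f_i)\approx1$. A link $p_i$ receives at most $Nw(p_i)$ symbols, and $w(p_i)\approx1$. So these hubs send redundancy $\lesssim16$ to links, and redundancy $\lesssim15$ to ports. This gives $32\le31+O(\varepsilon)$, which is false for small $\varepsilon$.
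\end{proof}

\begin{remark}
Theorem~\ref{thm:multi} has a quantum version. Put a Bell pair on each edge, and let each vertex measure only its linear relations. What remains is a uniform superposition over $x$, of which each vertex holds its own forms. Each vertex keeps the bits $x_j$ of its groups and measures its other qubits in the Hadamard basis. This introduces a known phase that is linear in $x$, and it can be corrected locally, as in \cite{KLNR}. Every group then holds its own GHZ state. With free classical communication, a quantum network can therefore distribute GHZ states faster than the corresponding classical network can multicast bits.
\end{remark}

\section{Concluding Remarks}\label{sec:conc}

We have shown that key relay is strictly more powerful than secure network coding for a single pair of users. The separation holds in the one-shot setting for keys of two symbols, and it holds for capacity. It also holds without tapped edges when several groups want keys. In each case the cause is the same: public discussion can solve a linear system whose constraints cannot be enforced in any causal order.

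Two questions remain. The capacity gap that we prove is small, and Theorem~\ref{thm:log} bounds the gain of linear key relay only by a logarithmic factor. We do not know whether the ratio can be unbounded. We also do not know whether Theorem~\ref{thm:multi} holds when every group has just two members.

\begin{thebibliography}{99}

\bibitem{Maurer} U.~M. Maurer, ``Secret key agreement by public discussion from common information,'' \emph{IEEE Trans. Inf. Theory}, vol.~39, no.~3, 1993.

\bibitem{AC} R.~Ahlswede and I.~Csisz\'ar, ``Common randomness in information theory and cryptography. I. Secret sharing,'' \emph{IEEE Trans. Inf. Theory}, vol.~39, no.~4, 1993.

\bibitem{CN} I.~Csisz\'ar and P.~Narayan, ``Secrecy capacities for multiple terminals,'' \emph{IEEE Trans. Inf. Theory}, vol.~50, no.~12, 2004.

\bibitem{NN} S.~Nitinawarat and P.~Narayan, ``Perfect omniscience, perfect secrecy, and Steiner tree packing,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~12, 2010.

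\bibitem{Chan} C.~Chan, ``The hidden flow of information,'' in \emph{Proc. IEEE ISIT}, 2011; and ``Matroidal undirected network,'' in \emph{Proc. IEEE ISIT}, 2012.

\bibitem{CY} N.~Cai and R.~W. Yeung, ``Secure network coding on a wiretap network,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~1, 2011.

\bibitem{CHK} T.~Cui, T.~Ho, and J.~Kliewer, ``On secure network coding with nonuniform or restricted wiretap sets,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~1, 2013.

\bibitem{KFT} G.~Kato, M.~Fujiwara, and T.~Tsurumaru, ``Advantage of the key relay protocol over secure network coding,'' \emph{IEEE Trans. Quantum Eng.}, vol.~4, 2023.

\bibitem{Ando} Y.~Ando, E.~Chen, G.~Kato, T.~Tsurumaru, D.~Zhang, and D.~Zvada, ``Key relay and secure network coding: One-shot equivalence and separation on undirected networks,'' arXiv:2611.16776, 2026.

\bibitem{MNS} T.~Mizuki, S.~Nakayama, and H.~Sone, ``An application of $st$-numbering to secret key agreement,'' \emph{Int. J. Found. Comput. Sci.}, vol.~22, 2011.

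\bibitem{AHJKL} M.~Adler, N.~J.~A. Harvey, K.~Jain, R.~Kleinberg, and A.~Rasala Lehman, ``On the capacity of information networks,'' in \emph{Proc. ACM-SIAM SODA}, 2006.

\bibitem{CG} T.~Chan and A.~Grant, ``Dualities between entropy functions and network codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, no.~10, 2008.

\bibitem{Racke} H.~R\"acke, ``Optimal hierarchical decompositions for congestion minimization in networks,'' in \emph{Proc. ACM STOC}, 2008.

\bibitem{KLNR} H.~Kobayashi, F.~Le~Gall, H.~Nishimura, and M.~R\"otteler, ``General scheme for perfect quantum network coding with free classical communication,'' in \emph{Proc. ICALP}, 2009.

\end{thebibliography}

\end{document}
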